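\documentclass[prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Familon Inflation and Flavor Mixing from Peccei-Quinn and Left-Right Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable left-right symmetric model in which the inflaton and the QCD axion come from one Peccei-Quinn family symmetry, broken near $10^{13}\,$GeV. The left-right symmetry protects the inflaton potential, and inflation ends in a supercooled breaking of $SU(2)_R$ that leaves no defects. The model fits the present spectral index with axion dark matter. It relates the isocurvature fraction and the left-right scale to the running of the index and the axion decay constant. The couplings that reproduce the quark and lepton masses and mixing are given in closed form.
\end{abstract}

\maketitle

\emph{Introduction}: The Peccei-Quinn (PQ) solution of the strong CP problem \cite{pq} comes with an axion \cite{ww}, which can be the dark matter. When the PQ symmetry is part of a family symmetry there are further Nambu-Goldstone bosons, the familons \cite{familon}. Gu and Lindner \cite{gl} used such a setting to connect natural inflation \cite{ffo} with flavor. In their left-right symmetric \cite{lr} model, six singlet scalars break a $U(1)^3$ family symmetry at the Planck scale. A loop of singlet fermions gives one of the phases a cosine potential, and the same fermions pass flavor mixing on to neutrinos and quarks.

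That model is no longer viable. The cosine potential is excluded by the cosmic microwave background (CMB) \cite{cmb}. The present constraints are $r<0.034$ and \cite{balkenhol}
\begin{equation}
n_s=\begin{cases}0.9682\pm0.0032&\text{(CMB)},\\ 0.9728\pm0.0029&\text{(CMB+DESI)}.\end{cases}
\label{data}
\end{equation}
The isocurvature limit on axion dark matter \cite{petretti} requires a Hubble rate $H\lesssim10^{10}\,$GeV even for a Planckian decay constant \cite{verner}, far below that of natural inflation. We will see that the model also has a visible axion.

Later work has found viable pseudo Nambu-Goldstone boson (pNGB) inflatons by using strong dynamics \cite{pure}, a cancellation between cosines \cite{multi}, or a waterfall field \cite{little,hni,twin,lm,accident}. The flaxion model \cite{flaxion} combines flavor, the axion and inflation, but its inflaton is a radial mode with a modified kinetic term. Two works are closest to ours. In Twinflation \cite{twin,lm}, a pair of waterfall fields with an exchange symmetry cancels the quadratic divergence of the inflaton potential. At small decay constants these fields must be very weakly coupled, and their condensation makes domain walls unless a bias is added. Gong and Jeong \cite{gj} separate the inflationary scale from the waterfall mass with a barrier, using a nonrenormalizable potential and a hidden confining sector.

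In this paper we show that the fields of Ref.~\cite{gl} suffice for a viable model, with no new sector. One extra quartic coupling turns a familon into the inflaton. The left-right symmetry serves as the twin symmetry, and the waterfall field is the $SU(2)_R$ Higgs doublet. An ordinary twin waterfall with such gauge couplings needs a decay constant above $10^{17}\,$GeV. A supercooled one works at $10^{13}\,$GeV, where the axion can be the dark matter. We use the known radiative breaking of left-right symmetry \cite{cw,hls}, its supercooling \cite{supercool}, and the splitting of left and right scalar masses by a parity-odd field \cite{cmp}. Such a field was used as a large-field inflaton in Ref.~\cite{gs}, and $SU(2)_R$ waterfalls are familiar in supersymmetry \cite{lss}. To our knowledge, this is the first model that obtains a pNGB inflaton, axion dark matter and flavor mixing from one symmetry and agrees with present data.

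\emph{The Model}: Under $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ the scalars are
\begin{gather}
\phi_i(\mathbf1,\mathbf2,\mathbf2^*,0)=\begin{bmatrix}\phi^0_{i1}&\phi^+_{i2}\\ \phi^-_{i1}&\phi^0_{i2}\end{bmatrix},\quad
\sigma_{ij}=\sigma_{ji}(\mathbf1,\mathbf1,\mathbf1,0),\nonumber\\
\chi_L(\mathbf1,\mathbf2,\mathbf1,-1),\quad\chi_R(\mathbf1,\mathbf1,\mathbf2,-1),\nonumber\\
\eta_L(\mathbf3,\mathbf2,\mathbf1,\tfrac13),\quad\eta_R(\mathbf3,\mathbf1,\mathbf2,\tfrac13),
\end{gather}
with $i,j=1,2,3$. The fermions are the usual doublets $q_{Li},q_{Ri},l_{Li},l_{Ri}$ and three right-handed singlets $S_i$. The left-right symmetry $C$ fixes $\sigma_{ij}$ and $S_i$ and acts on the other fields as
\begin{gather}
\phi_i\leftrightarrow\phi_i^T,\quad\chi_L\leftrightarrow\chi_R^*,\quad\eta_L\leftrightarrow\eta_R^*,\nonumber\\
q_{Li}\leftrightarrow q^c_{Ri},\quad l_{Li}\leftrightarrow l^c_{Ri}.
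\end{gather}
The family symmetry $U(1)^3$ leaves $\chi_{L,R}$ and $\eta_{L,R}$ invariant. It multiplies the other fields by
\begin{equation}
\begin{array}{cl}
e^{-i\alpha_i}&\text{for }q_{Li},\ q^c_{Ri},\ l_{Li},\ l^c_{Ri},\ S_i,\\
e^{-2i\alpha_i}&\text{for }\phi_i,\\
e^{i(\alpha_i+\alpha_j)}&\text{for }\sigma_{ij}.
\end{array}
\end{equation}
We also impose baryon number, with $\eta_{L,R}$ carrying $1/3$. The Yukawa couplings are those of Ref.~\cite{gl},
\begin{align}
-\mathcal L_Y={}&y^q_i\bar q_{Li}\phi_iq_{Ri}+y^l_i\bar l_{Li}\phi_il_{Ri}
+\tfrac12g_{ij}\sigma_{ij}\bar S^c_iS_j\nonumber\\
&+y^\chi_i(\bar l_{Li}\chi_L+\bar l^c_{Ri}\chi_R^*)S_i\nonumber\\
&+h_i(\bar q_{Li}\eta_L+\bar q^c_{Ri}\eta_R^*)S_i+\text{H.c.}
\end{align}

Ref.~\cite{gl} imposes a further $U(1)_G$, with charge $2$ for $\sigma_{ij}$, $-1$ for $\chi_R$, and $0$ for $\phi_i$ and the quarks. This must be dropped. If $F$ is the sum of the three family charges, then $F-G+(B-L)$ has a color anomaly and leaves $\sigma_{ij}$ and $\chi_R$ invariant. It gives the same charge to $\phi^0_{i1}$ and $\phi^0_{i2}$, whose hypercharges are opposite. It is therefore broken only at the weak scale and yields the excluded Weinberg-Wilczek axion. The couplings $a'_{ij}$ below remove this symmetry.

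The terms of the invariant potential that we need are
\begin{align}
V_\sigma={}&\lambda_\sigma\sum_{i\le j}\big(|\sigma_{ij}|^2-\tfrac12f^2\big)^2\nonumber\\
&+\lambda'_\sigma\sum_{(ijk)}|\sigma_{ii}\sigma_{jk}-\sigma_{ij}\sigma_{ik}|^2,\\
V_\chi={}&m_0^2(|\chi_L|^2+|\chi_R|^2)+\lambda(|\chi_L|^4+|\chi_R|^4)\nonumber\\
&+\lambda_{LR}|\chi_L|^2|\chi_R|^2,\\
V_\phi={}&a_{ij}\sigma_{ii}^*\sigma_{jj}\text{Tr}\,\phi_i^\dagger\phi_j
+(a'_{ij}\sigma_{ii}\sigma_{jj}\text{Tr}\,\tilde\phi_i^\dagger\phi_j+\text{H.c.})\nonumber\\
&-\lambda_\phi\sum_i\big(|\phi_i\chi_R|^2-|\tilde\phi_i\chi_R|^2+C\text{ image}\big),\label{vphi}\\
V_\eta={}&M_\eta^2(|\eta_L|^2+|\eta_R|^2)\nonumber\\
&+\big[\eta_L^\dagger(\lambda_\eta\sigma_{33}\phi_3+\lambda'_\eta\sigma_{33}^*\tilde\phi_3)\eta_R+\text{H.c.}\big].
\end{align}
Here $\tilde\phi=\tau_2\phi^*\tau_2$, and $(ijk)$ runs over cyclic permutations. The remaining quartics of $\phi_i$ and $\eta_{L,R}$ are taken positive. Couplings linear in $\chi_L$ are set to zero, and $\lambda_{LR}\simeq0.05$ keeps $\langle\chi_L\rangle=0$. The couplings $|\sigma|^2|\chi|^2$ are taken below $10^{-5}$ and absorbed in $m_0^2$.

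The new ingredient is
\begin{equation}
V_\epsilon=(-i\epsilon\,\sigma_{22}^*\sigma_{13}+\text{H.c.})\,(|\chi_L|^2-|\chi_R|^2).
\label{veps}
\end{equation}
It breaks $U(1)^3$ to the $U(1)^2$ with $\alpha_1+\alpha_3=2\alpha_2$, which contains the PQ symmetry $\alpha_1=\alpha_2=\alpha_3$. It is odd under $C$ and also under the rotation $\alpha=(\pi,0,0)$. The product $C'$ of these two operations is thus an exact left-right symmetry. A small $\epsilon$ is technically natural, since $\epsilon=0$ restores $U(1)^3$.

\emph{Pseudo Nambu-Goldstone bosons}: The potential $V_\sigma$ vanishes precisely on the orbit $\sigma_{ij}=(f/\sqrt2)e^{i(\alpha_i+\alpha_j)}$. The three phases that drove inflation in Ref.~\cite{gl} are now heavy. The light ones have the kinetic term
\begin{equation}
\mathcal L=\frac{f^2}2\Big[5\sum_i(\partial\alpha_i)^2+\Big(\sum_i\partial\alpha_i\Big)^2\Big].
\end{equation}
Each family contains two quark flavors, so the QCD angle is $\theta=4\sum_i\alpha_i$. The phase in Eq.~(\ref{veps}) is $\psi=\alpha_1-2\alpha_2+\alpha_3$. With
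\begin{equation}
\alpha=\frac\theta{12}(1,1,1)+\frac\psi6(1,-2,1)+\frac\omega2(1,0,-1)
\end{equation}
the kinetic term is diagonal, and the decay constants of $\theta$ and $\psi$ are
\begin{equation}
f_a=f/\sqrt6,\qquad f_\psi=\sqrt{5/6}\,f=\sqrt5\,f_a.
\label{decay}
\end{equation}
Unequal singlet expectation values would only change these numerical factors. The field $\theta$ is the axion and $\psi$ is the inflaton. The familon $\omega$ stays massless. For $f=10^{13}\,$GeV it is safely within the bounds from rare decays \cite{rare}.

We assume that $\chi_{L,R}$ start at the origin, together with the heavy fields $\phi_i$ and $\eta_{L,R}$. The doublet masses are
\begin{equation}
m^2_{L,R}=m_0^2\pm\Delta\sin\psi,\qquad\Delta=\epsilon f^2.
\end{equation}
We take $0<m_0^2<\Delta$, so that $m_R^2$ vanishes at $\sin\psi_c=m_0^2/\Delta$.

Symmetry fixes the form of the inflaton potential to all orders. Treating $\epsilon$ as a spurion of $U(1)^3$, the harmonic $e^{in\psi}$ must carry at least $|n|$ powers of $\epsilon$. The symmetry $C'$ sends $\psi\to\psi+\pi$, so $n$ is even. An operator built from the $\sigma_{ij}$ with $n=2$ has family charge $(2,-4,2)$ and hence dimension at least four. The potential therefore starts at order $\epsilon^2$, and at that order it is a single harmonic with no power divergence. This holds whatever the size of the Yukawa couplings, so flatness places no constraint on the flavor sector.

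At one loop, each doublet contributes four real scalars:
\begin{equation}
V_1=\frac1{16\pi^2}\sum_{A=L,R}m_A^4\Big(\ln\frac{m_A^2}{\Lambda^2}-\frac32\Big).
\end{equation}
Here $\Lambda$ is the scale at which the renormalized coupling $(\sigma_{22}^*\sigma_{13})^2$ vanishes. Let $\ell=\ln(\Lambda^2/m_0^2)$ and $s=\sin\psi/\sin\psi_c$. Collecting the constants in $V_0$, we find
\begin{align}
V&=V_0-\frac{\ell\Delta^2}{8\pi^2}\sin^2\psi-\frac{m_0^4}{16\pi^2}R(s),\label{vinf}\\
R(s)&=3s^2-\sum_\pm(1\pm s)^2\ln(1\pm s)\nonumber\\
&=\sum_{k\ge2}\frac{4s^{2k}}{2k(2k-1)(2k-2)}.
\end{align}
All the coefficients of $R$ are positive, so $R'(s)/s\le R'(1)=4(1-\ln2)$ for $0<s\le1$. The last term of Eq.~(\ref{vinf}) thus changes the slope by a fraction of at most $(1-\ln2)/\ell$. For $\Lambda=M_{\rm Pl}=2.4\times10^{18}\,$GeV we will find $\ell=40$, so this is below $1\%$ and we neglect it. Higher loops can change the size and phase of the leading harmonic. This only redefines $\beta$ below and the distance from the hilltop to $\psi_c$.

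The loop drives the inflaton from the point $m_L=m_R$ toward the instability. For $V\simeq V_0=3H^2M_{\rm Pl}^2$, slow roll gives
\begin{equation}
\frac{d\psi}{dN}=\frac\beta2\sin2\psi,\qquad
\beta=\frac{\ell\Delta^2M_{\rm Pl}^2}{4\pi^2V_0f_\psi^2},
\label{beta}
\end{equation}
where $N$ counts e-folds. The pivot scale leaves the horizon $N_*$ e-folds before $\psi_c$, at
\begin{equation}
\tan\psi_*=e^{-\beta N_*}\tan\psi_c.
\end{equation}
The scalar power is $H^2/(2\pi f_\psi\,d\psi/dN)^2$. Its amplitude $A_s$, its index and the running $n_s'=dn_s/d\ln k$ take the usual hybrid natural form \cite{hni,accident},
\begin{align}
n_s&=1-2\beta\cos2\psi_*,&n_s'&=2\beta^2\sin^22\psi_*,\nonumber\\
H^2&=\tfrac12\pi^2A_sn_s'f_\psi^2,&r&=n_s'f_\psi^2/M_{\rm Pl}^2.
\label{obs}
\end{align}

As a benchmark we choose
\begin{equation}
f=10^{13}\,\text{GeV},\qquad\beta=0.020,\qquad\psi_c=\pi/4.
\label{bench}
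\end{equation}
We use $A_s=2.1\times10^{-9}$ and $N_*=48$, which is derived below. Then $\cos2\psi_*=\tanh0.96$, and
\begin{align}
n_s&=0.970,&n_s'&=3.6\times10^{-4},\nonumber\\
H&=1.8\times10^7\,\text{GeV},&r&=5\times10^{-15}.
\end{align}
This index lies within one standard deviation of both values in Eq.~(\ref{data}). Eq.~(\ref{beta}) with $\Lambda=M_{\rm Pl}$ gives $\ell=40$, $\Delta=3.9\times10^{19}\,\text{GeV}^2$ and $\epsilon=3.9\times10^{-7}$.

Since $\psi_*=0.37$, nearly a quarter of all initial angles give enough inflation. Those that destabilize $\chi_L$ instead of $\chi_R$ are equivalent by $C'$. Varying $\psi_c$ from $\pi/8$ to $3\pi/8$ at fixed $n_s$ moves $n_s'$ from $7\times10^{-5}$ to $1.3\times10^{-3}$.

\emph{End of inflation}: We first show why an ordinary waterfall fails. With a constant quartic $\lambda>0$, the energy released is $V_0=(\Delta-m_0^2)^2/4\lambda<\Delta^2/4\lambda$. Eq.~(\ref{beta}) then gives
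\begin{equation}
f_\psi>\frac{M_{\rm Pl}}\pi\sqrt{\frac{\lambda\ell}\beta}.
\label{bound}
\end{equation}
For a doublet with gauge couplings of standard size, $\lambda$ can be treated as constant only if it exceeds the gauge loop, $\lambda\gtrsim10^{-3}$. With $\ell\gtrsim1$ and $\beta\lesssim0.03$ this means $f_\psi\gtrsim10^{17}\,$GeV. Eq.~(\ref{obs}) then gives $H\gtrsim10^{11}\,$GeV, which excludes axion dark matter.

The bound disappears if the gauge loop itself breaks $SU(2)_R$. Trading $\lambda$ for a scale $v_R$, we have \cite{cw,hls}
\begin{align}
V&=V_0+m_R^2|\chi_R|^2+b|\chi_R|^4\Big(\ln\frac{|\chi_R|^2}{v_R^2}-\frac12\Big),\label{cwpot}\\
b&=\frac3{256\pi^2}\big[2g_R^4+(g_R^2+g_X^2)^2\big],
\end{align}
where $g_X$ couples to $(B-L)/2$. We set $g_R=g_L$ and $g_Y^{-2}=g_R^{-2}+g_X^{-2}$. Standard Model running to $5\times10^{13}\,$GeV gives $g_R^2=0.29$, $g_X^2=0.49$ and $b=9.2\times10^{-4}$. Scalar and fermion loops change $b$ by about $2\%$ for our parameters.

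For $\Delta\ll bv_R^2$ the true minimum is at $|\chi_R|=v_R$, and it has zero energy if
\begin{equation}
V_0=\tfrac12bv_R^4.
\end{equation}
Now $V_0$ is independent of $\Delta$, so Eq.~(\ref{bound}) no longer applies. Instead, Eqs.~(\ref{decay}) and (\ref{obs}) fix the left-right scale:
\begin{equation}
v_R^4=\frac{15\pi^2}b\,A_sn_s'f_a^2M_{\rm Pl}^2.
\label{vr}
\end{equation}
The benchmark has $v_R=5.9\times10^{13}\,$GeV and $V_0^{1/4}=8.6\times10^{12}\,$GeV. The ratio $\Delta/bv_R^2\simeq10^{-5}$ is small, as assumed.

The false vacuum must last until $\psi_c$. Let $\rho=\sqrt2|\chi_R|$. For $\rho\gtrsim H$, the negative effective quartic in Eq.~(\ref{cwpot}) has magnitude at most about $b\ln(v_R^2/H^2)\simeq0.03$. We allow $\bar\lambda=0.05$ to cover higher logarithms. By the sharp Sobolev inequality, a potential bounded below by $V_0-\bar\lambda\rho^4/4$ has a bounce action no smaller than that of the Fubini instanton \cite{fubini},
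\begin{equation}
S\ge\frac{8\pi^2}{3\bar\lambda}>520.
\end{equation}
By conformal invariance this also holds in de Sitter space while $m_R^2\ge2H^2$. The prefactor per Hubble volume and time is at most of order $(v_R/H)^4\simeq e^{60}$, so tunneling is negligible.

Near the critical point we have $m_R^2=-\kappa H^2N$, with $N$ now counted from $\psi_c$ and
\begin{equation}
\kappa=\frac{\beta\Delta}{H^2}\sin\psi_c\cos^2\psi_c\simeq900.
\end{equation}
The Fourier modes of $\chi_R$ obey
\begin{equation}
\chi_k''+3\chi_k'+(k^2/a^2H^2-\kappa N)\chi_k=0.
\end{equation}
Modes with $k\lesssim\kappa^{1/3}aH\simeq10aH$ start with a combined amplitude of order $H$. They grow as $\exp(\frac23\sqrt\kappa N^{3/2}-\frac32N)$, which is $e^{6.3}$ at $N=0.5$. The negative quartic takes over at $\rho\simeq H(\kappa N/0.03)^{1/2}\simeq e^{4.8}H$, and $\rho$ then runs away within about $0.05/H$. We therefore estimate that the transition takes half an e-fold. The perturbations from such a fast waterfall fall as $k^3$ at long wavelengths and do not affect the CMB \cite{lyth}.

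The transition makes no walls, strings or monopoles. The inflaton has already broken $C'$, and the vacuum manifold of a doublet is $S^3$.

The field $\rho$ has mass $m_\rho=2\sqrt b\,v_R=3.6\times10^{12}\,$GeV. It decays into the light Higgs doublet through $\lambda_\phi$, with $\Gamma\simeq\lambda_\phi^2v_R^2/4\pi m_\rho$. We take $\lambda_\phi v_R^2=(3\times10^{12}\,\text{GeV})^2$, so that $\Gamma\simeq5\times10^8\,\text{GeV}\gg H$. Reheating is prompt, and for $g_*\simeq150$,
\begin{equation}
T_{\rm RH}=\Big(\frac{30V_0}{\pi^2g_*}\Big)^{1/4}\simeq3\times10^{12}\,\text{GeV}.
\end{equation}
For $k=0.05\,\text{Mpc}^{-1}$ and the present temperature $T_0$, entropy conservation gives a total of
\begin{equation}
\ln\Big[\Big(\frac{3.91}{g_*}\Big)^{1/3}\frac{T_0H}{T_{\rm RH}k}\Big]=48.5
\end{equation}
e-folds. Subtracting the waterfall leaves $N_*=48$.

After the transition the inflaton feels the potential $-\Delta v_R^2\sin\psi$. It settles at $\psi=\pi/2$ with mass $m_\psi=\sqrt\Delta\,v_R/f_\psi\simeq4\times10^{10}\,$GeV. Its oscillations hold less than $3\times10^{-5}$ of the energy, so they could dominate only below $10^8\,$GeV. It decays into the lightest heavy neutrinos, whose mass in the example below is $M_N\sim10^9\,$GeV. The rate is of order $m_\psi M_N^2/16\pi f_\psi^2$, which corresponds to a temperature of about $10^9\,$GeV, well before domination.

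\emph{Axion dark matter}: The family symmetry is broken during inflation. It is restored thermally only at $T\gtrsim f$, provided $\lambda_\sigma$ is not smaller than the other couplings of $\sigma_{ij}$. The waterfall shifts the singlet masses squared by about $10^{-5}v_R^2\ll\lambda_\sigma f^2$ at most. The symmetry thus stays broken, and the axion has a single initial angle $\theta_0$ in our Universe. In the harmonic regime its abundance is \cite{verner}
\begin{equation}
\Omega_ah^2\simeq0.12\,\theta_0^2\,(f_a/10^{12}\,\text{GeV})^{7/6}.
\label{relic}
\end{equation}

Suppose that the axion is all of the dark matter. Its fluctuation $\delta\theta=H/2\pi f_a$ gives the isocurvature power $\mathcal P_S=(H/\pi f_a\theta_0)^2$. This is uncorrelated with the curvature perturbation, because $\theta$ is orthogonal to $\psi$ and does not enter $m_R^2$. Inserting Eqs.~(\ref{decay}) and (\ref{obs}), we obtain
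\begin{equation}
\frac{\mathcal P_S}{A_s}=\frac{5n_s'}{2\theta_0^2}
=\frac54\,\frac{(1-n_s)^2\tan^22\psi_*}{\theta_0^2}.
\label{iso}
\end{equation}
All mass scales have cancelled. The inflaton and the axion share one symmetry breaking scale, so the isocurvature fraction is automatically suppressed by $(1-n_s)^2$.

The benchmark has $f_a=4.1\times10^{12}\,$GeV, an axion mass of $1.4\,\mu$eV, and $\theta_0=0.44$. No anthropic choice of $\theta_0$ is needed. We find $\mathcal P_S/A_s=4.6\times10^{-3}$, a factor of five below the strongest present limit, $\mathcal P_S<5.3\times10^{-11}$ \cite{petretti,verner}.

At the benchmark value of $n_s'$, this limit bounds $f_a$ from above through Eqs.~(\ref{relic}) and (\ref{iso}). The condition $T_{\rm RH}\lesssim f$ bounds it from below, since $T_{\rm RH}\propto\sqrt f$. Together they give
\begin{equation}
5\times10^{11}\,\text{GeV}\lesssim f_a\lesssim2\times10^{13}\,\text{GeV},
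\end{equation}
or an axion mass between about $0.3$ and $11\,\mu$eV. In this window the model meets the three competing demands on low-scale inflation stressed in Ref.~\cite{verner}: small isocurvature, the observed tilt, and no PQ restoration.

\emph{Lepton masses and mixing}: We write
\begin{gather}
v_{ui}=\langle\phi^0_{i1}\rangle,\qquad v_{di}=\langle\phi^0_{i2}\rangle,\nonumber\\
M_{ij}=g_{ij}\langle\sigma_{ij}\rangle,\qquad D_i=y_i^\chi v_R.
\end{gather}
The charged lepton masses $m_{e_i}=y_i^lv_{di}$ are diagonal. The heavy neutral fermions $(\nu_R,S)$ have the mass matrix
\begin{equation}
\begin{pmatrix}0&D\\D&M\end{pmatrix},
\end{equation}
whose inverse has the $\nu_R\nu_R$ block $-D^{-1}MD^{-1}$. To leading order in the weak scale, and for any ratio $M/D$, the light neutrinos have the double seesaw \cite{double} masses
\begin{equation}
(m_\nu)_{ij}=x_ix_jM_{ij},\qquad x_i=y_i^lv_{ui}/D_i.
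\end{equation}
Given any nonzero $x_i$, a prescribed neutrino mass matrix is reproduced by
\begin{equation}
M_{ij}=(m_\nu)_{ij}/x_ix_j.
\label{Msol}
\end{equation}
The same matrix $M$ must now generate the quark mixing.

\emph{Quark masses and mixing}: The potential $V_\eta$ mixes $\eta_L$ with $\eta_R$. For the components of charge $2/3$ and $-1/3$ the mixing terms are
\begin{equation}
\delta_u^2=\mu v_{u3}+\mu'v_{d3}^*,\qquad\delta_d^2=\mu v_{d3}+\mu'v_{u3}^*,
\label{delta}
\end{equation}
with $\mu=\lambda_\eta\langle\sigma_{33}\rangle$ and $\mu'=\lambda_\eta'\langle\sigma_{33}\rangle^*$. We expand the one-loop result of Ref.~\cite{gl} to first order in $\delta^2_{u,d}$. Corrections of relative order $D_i^2/M_\eta^2$ are neglected; this ratio will be below $10^{-3}$. For $q=u,d$,
\begin{gather}
(m_q)_{ij}=y_i^qv_{qi}\delta_{ij}+c_qh_ih_j\mathcal K_{ij},\quad c_q=\frac{\delta_q^2}{16\pi^2M_\eta^2},\label{mq}\\
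\mathcal K=M^\dagger I\Big(\frac{MM^\dagger}{M_\eta^2}\Big),\quad I(x)=\frac{1-x+x\ln x}{(1-x)^2}.
\end{gather}
The matrix $\mathcal K$ is symmetric and tends to $M^*$ for heavy leptoquarks.

Ref.~\cite{gl} states without derivation that the quark data can be fitted. We now solve for the quark and lepton data together. We choose $c_u=0$, so that $m_u$ is diagonal. The required down-quark matrix is then
\begin{equation}
W=V_{\rm CKM}\,\text{diag}(m_d,m_s,m_b)\,V_{\rm CKM}^T.
\end{equation}
Choose the $x_i$, $M_\eta$ and $c_d\ne0$, and compute $\mathcal K$ from Eq.~(\ref{Msol}). If the off-diagonal entries of $W$ and $\mathcal K$ are nonzero, those of Eq.~(\ref{mq}) are matched by
\begin{equation}
h_1^2=\frac{W_{12}W_{13}\mathcal K_{23}}{c_dW_{23}\mathcal K_{12}\mathcal K_{13}},\qquad
h_j=\frac{W_{1j}}{c_dh_1\mathcal K_{1j}}
\label{hsol}
\end{equation}
for $j=2,3$. The diagonal entries require the tree-level masses $m_i^0=W_{ii}-c_dh_i^2\mathcal K_{ii}$, which are generically nonzero. All remaining masses are then reproduced by
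\begin{align}
v_{ui}&=m_{u_i}/y_i^q,&v_{di}&=m_i^0/y_i^q,\nonumber\\
y_i^l&=m_{e_i}/v_{di},&D_i&=m_{e_i}m_{u_i}/m_i^0x_i.
\label{rest}
\end{align}
The $y_i^q$ are free, subject to $\sum_i(|v_{ui}|^2+|v_{di}|^2)=(174\,\text{GeV})^2$. Finally, Eq.~(\ref{delta}) is a linear system for $\mu$ and $\mu'$. Its determinant $|v_{u3}|^2-|v_{d3}|^2$ is nonzero, so it realizes the chosen $c_u$ and $c_d$.

It remains to show that the Higgs potential can give these expectation values without destabilizing the inflationary vacuum. The six weak doublets form a vector in $\mathbb C^6$, and the light one must point along $z=(v_u,v_d^*)$. Define the antiunitary map $J(p,q)=(q^*,p^*)$ and the matrix $\Sigma=\text{diag}(1,1,1,-1,-1,-1)$, which anticommutes with $J$. Eq.~(\ref{vphi}) gives the mass-squared matrix
\begin{equation}
\mathcal M^2(\chi_R)=Q-\lambda_\phi|\chi_R|^2\Sigma.
\end{equation}
As the Hermitian $a_{ij}$ and the symmetric $a'_{ij}$ vary, $Q$ ranges over all Hermitian matrices that commute with $J$.

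Put $t=\lambda_\phi v_R^2>0$ and $z'=Jz$. Since the top quark is the heaviest, we can take $z^\dagger\Sigma z>0$. Let $P$ project onto the orthogonal complement of $z$ and $z'$, and define $Q$ by
\begin{equation}
Qz=t\Sigma z,\qquad Qz'=-t\Sigma z',\qquad PQP=wP.
\end{equation}
These conditions are invariant under $J$. They are consistent with hermiticity because
\begin{equation}
z'^\dagger\Sigma z=\sum_i(v_{di}^*v_{ui}-v_{ui}v_{di}^*)=0.
\end{equation}
In the true vacuum they give
\begin{equation}
\mathcal M^2(v_R)z=0,\qquad z'^\dagger\mathcal M^2(v_R)z'=2t\,z^\dagger\Sigma z>0.
\end{equation}
Only the $P$ block depends on $w$. For large enough $w$, the matrix $\mathcal M^2(v_R)$ is therefore positive semidefinite, and its kernel is spanned by $z$. A weak-scale shift then breaks the electroweak symmetry along $z$.

In the false vacuum the matrix is
\begin{equation}
Q=\tfrac12\big[\mathcal M^2(v_R)+J\mathcal M^2(v_R)J\big].
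\end{equation}
It is positive definite, because the two terms have the different kernels $z$ and $z'$. Since $\mathcal M^2$ is linear in $|\chi_R|^2$, it stays positive for all $|\chi_R|<v_R$. The bidoublets are thus stable at tree level during inflation and along the waterfall.

We now check that the couplings are perturbative at the benchmark scales, using $\mathcal K\simeq M^*$. At $10^{12}\,$GeV the running masses are approximately $(0.56,283,85000)\,$MeV for the up-type quarks and $(1.24,24.8,1190)\,$MeV for the down-type quarks \cite{masses}. With $|V_{us}|=0.225$, $|V_{cb}|=0.046$, $|V_{ub}|=0.0041$ and the measured phase,
\begin{align}
(|W_{12}|,|W_{13}|,|W_{23}|)&\simeq(5.3,\ 4.8,\ 54)\,\text{MeV},\nonumber\\
(|W_{11}|,|W_{22}|,|W_{33}|)&\simeq(2.4,\ 26,\ 1190)\,\text{MeV}.
\end{align}
We label the lepton families $(1,2,3)=(\tau,\mu,e)$, which keeps all the $D_i$ small. As an example we take normal ordering with $m_1=0$, $\theta_{23}=\pi/4$, $\delta=3\pi/2$ and no Majorana phase. Then
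\begin{equation}
|m_\nu|\simeq\begin{pmatrix}27&21&6.1\\21&27&6.1\\6.1&6.1&1.5\end{pmatrix}\text{meV}.
\end{equation}

Choose $|x_i|=(8.4,8.4,2.4)\times10^{-12}$. All off-diagonal $|M_{ij}|$ are then $3\times10^{11}\,$GeV, and the diagonal ones are $(1.3,1.3,0.9)$ times this value. For $M_\eta=|\mu'|=3\times10^{12}\,$GeV and $|v_{u3}|\simeq170\,$GeV we have $|c_dM_{12}|=108\,$MeV, and Eq.~(\ref{hsol}) gives
\begin{equation}
|h_i|\simeq(0.07,\ 0.74,\ 0.67).
\end{equation}
The loop contributes $(0.6,75,42)\,$MeV in magnitude to the diagonal entries. Hence $|m_i^0|\gtrsim(1.8,49,1150)\,$MeV for any phases, and Eq.~(\ref{rest}) gives $|D_i|\lesssim(6,7,1.5)\times10^{10}\,$GeV. The choice $y^q_i\simeq(10^{-4},0.02,0.5)$ satisfies the sum rule, with
\begin{equation}
|y^l_i|\lesssim0.1,\qquad|y_i^\chi|\lesssim1.2\times10^{-3},\qquad|g_{ij}|\lesssim0.06.
\end{equation}
Here $\mathcal K$ differs from $M^*$ by less than $20\%$ in norm, so its off-diagonal entries remain nonzero and the solution (\ref{hsol}) applies to the full loop function.

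\emph{Summary}: We have obtained pNGB inflation, axion dark matter and flavor mixing from one PQ family symmetry, using only the fields of Ref.~\cite{gl}. The symmetry breaking scale falls from $M_{\rm Pl}$ to about $10^{13}\,$GeV, the visible axion is gone, and the CMB and isocurvature constraints are met. The left-right symmetry protects the inflaton to all orders. Supercooling lets the $SU(2)_R$ Higgs end inflation at a decay constant four orders of magnitude below the bound (\ref{bound}) for an ordinary twin waterfall. The model predicts a small positive running, negligible tensor modes, and the relations (\ref{vr}) and (\ref{iso}).

Several limitations remain. The spectral index and the fermion masses are fitted rather than predicted. The mass $m_0^2$ receives two-loop corrections of order $10^{21}\,\text{GeV}^2$ from the heavy scalars. It must be adjusted at the percent level, in addition to the usual tuning of the weak scale and the vacuum energy. We have assumed that gravity respects the global symmetries, and we have checked the local stability of the vacua but not minimized the full potential globally. The waterfall duration and the decay rates are analytic estimates. Leptogenesis and an $SO(10)$ embedding are left open.

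\end{document}
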